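# Universal Inter-Frame Codes with Optimal Overhead

Claude

*Autonomous unpublished manuscript*

**Abstract.** Inter-frame coding lets the frames of a broadcast share a pool of redundancy subframes. Zeineddine and Mansour showed that its rate-matching process is asymptotically optimal when the number of increments needed by a frame follows one known geometric distribution. In this paper, optimality is proved for every distribution of finite mean, by a random code that depends only on an upper bound on the mean. The finite-length cost of this universality is then determined up to a constant factor. For $N_F$ frames and any family of distributions with mean at most $a$ and uniformly exponential tails, $aN_F+O(N_F^{2/3}\ln^{1/3}N_F)$ subframes recover all frames, with $O(\ln N_F)$ increments per frame. Conversely, every inter-frame code needs $aN_F+\Omega(N_F^{2/3}\ln^{1/3}N_F)$ subframes to serve just two receivers with different geometric distributions of mean $a$. The results extend to fading subframes, and a rateless version is given.

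## I. Introduction

The redundancy needed to decode a wireless frame changes from frame to frame and from receiver to receiver. With one receiver and feedback, incremental-redundancy hybrid ARQ (IR-HARQ) sends each frame exactly as many increments as it needs. Inter-frame coding [1] aims at the same efficiency in broadcast, without feedback. The sender transmits $N_F$ frames and $K_S$ subframes, each subframe being the XOR of increments of several frames. Once all but one of those frames are decoded, the subframe becomes an increment of the remaining frame.

A subframe serves at most one frame. If a frame needs $a$ increments on average, about $aN_F$ subframes are therefore necessary. This paper determines how closely this bound can be approached by a code that serves many different channels.

### A. Existing Solutions

Zeineddine and Mansour [1] define the rate-matching process to be *optimal* if, for every distribution $(\delta_{(\omega)})$ of the number of required increments, $K_S/N_F$ can tend to the mean with arbitrarily small frame error rate. They prove this for the geometric family
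$$\delta_{(0)}=1-\delta,\qquad \delta_{(\omega)}=\delta(1-\mu)\mu^{\omega-1}\quad(\omega\ge1),$$
by generalizing the degree distributions of [2]. Their code depends on $(\delta,\mu)$, and their analysis is asymptotic. Other distributions, and receivers with different distributions, are left open. Wang, Ranganathan and Wesel [3] use the architecture with short variable-length codes to approach the throughput of feedback systems.

The natural tool for universality is spatial coupling [4], [5]. Threshold saturation is known for general coupled scalar recursions [6], [7], and it would lead one to expect first-order optimality for a fixed distribution. Walzer [8] applies coupling to hypergraph peeling, and it has since been used in streaming erasure codes [9] and sketches [10]. In these peeling problems, each unknown is resolved by a single check.

At finite length, scaling laws for particular coupled ensembles are proposed in [11]. A heuristic argument in [12] suggests that coupled LDPC codes have scaling exponent about $3$. No earlier finite-length bound for universal inter-frame codes, in either direction, appears to be known.

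### B. Proposed Approach

The contribution has three parts.

First, optimality in the sense of [1] is proved for all distributions of finite mean (Theorem 1). One random code works for all of them, given only a bound on the mean. The frames need not be identically distributed.

Second, a finite-length bound is proved (Theorem 2). If each frame needs at most $B$ increments and all frames together need at most $W$, then
$$K_S=W+O\big(B^{1/3}W^{2/3}\ln^{1/3}(W/\eta)\big)$$
subframes recover every frame with probability $1-\eta$. Exponential tails are also allowed. The code is spatially coupled, but density evolution is not used. The decoder is instead represented exactly by independent thresholds, in the manner of Sellke's construction for epidemics [13], and an explicit decoding order is verified.

Third, a matching converse is proved for all inter-frame codes (Theorem 3). For $B\ge3$, and in the range given in Corollary 2, the overhead above is optimal in $W$, $B$ and $\eta$, including the logarithm.

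Section II sets up the problem, and Section III describes the code. Sections IV and V prove achievability and the converse. Section VI derives the resulting data-rates, and Section VII concludes.

## II. Problem Setup

Write $n=N_F$ and $[n]=\{1,\dots,n\}$. A code is a bipartite graph between $n$ frames and $K_S$ subframes. Subframes of any degree are allowed. The largest frame degree $D$ is the number of increments that the intra-frame code must provide. A random code is drawn independently of the channel and is known to the receivers.

**Rate-matching process.** Frame $f$ needs $\kappa_f\in\{0,1,2,\dots\}$ increments. For $f\in S\subseteq[n]$, let $c_f(S)$ count the subframes whose only neighbor in $S$ is $f$. The process of [1] starts from $S=[n]$ and repeatedly removes a frame $f$ with $c_f(S)\ge\kappa_f$.

A set that can occur in this way is *reachable*. Since $c_f(S)$ can only grow as $S$ shrinks, the final set $S_\infty$ does not depend on the order of removals. The *frame error rate* (FER) is $\mathbb E|S_\infty|/n$, and the *block failure probability* is $\mathbb P(S_\infty\ne\varnothing)$.

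Let $F(S)$ count the subframes with a neighbor in $S$, and put $\kappa(S)=\sum_{f\in S}\kappa_f$. Removing $f$ lowers $F(S)-\kappa(S)$ by $c_f(S)-\kappa_f\ge0$, which is called the *waste* of that step. Hence
$$F(S)-\kappa(S)\le K_S-\kappa([n])\quad\text{for every reachable }S. \tag{1}$$
If decoding succeeds, the total waste in any order of removals is also at most $K_S-\kappa([n])$. In that case the frames use disjoint sets of subframes, so
$$F(S)\ge\kappa(S)\quad\text{for every }S\subseteq[n]. \tag{2}$$

**Channel model.** A *channel* is a family of independent random variables $\kappa_1,\dots,\kappa_n$. Its *load* is $\sum_f\mathbb E\kappa_f$. This includes the i.i.d. model of [1]. It also includes every fixed vector $\kappa$, so dependent requirements can be treated by conditioning.

**A tail bound.** Let $Z$ be Poisson, or a sum of independent indicators, with mean $m$. For $0<\epsilon\le1$ and $y\ge0$,
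$$\mathbb P\big(Z\ge(1+\epsilon)m+y\big)\le(1+\epsilon)^{-y}\le e^{-\epsilon y/2}. \tag{3}$$
This follows from Markov's inequality, $\mathbb E(1+\epsilon)^Z\le e^{\epsilon m}$, and $(1+\epsilon)\ln(1+\epsilon)\ge\epsilon$.

## III. Code Construction

### A. Coupled Subframes

The parameters are a load bound $W\ge1$, a slack $0<\epsilon\le1/8$, and two numbers $\alpha,\ell>0$. Put
$$p=1-e^{-\alpha},\qquad L=(1+\epsilon)\alpha W.$$

1. Each frame $f$ receives an independent uniform position $x_f\in[0,L]$.
2. Subframes are placed at the points of a Poisson process of rate $e^{8\epsilon}/p$ on $[0,L]$.
3. A subframe at $s$ contains each frame with $x_f\in[s-\ell,s]$ independently with probability $p$.

The expected number of these *coupled subframes* is
$$e^{8\epsilon}L/p\le e^{8\epsilon}(1+\epsilon)(1+\alpha)W. \tag{4}$$
The number of subframes is made deterministic at the end of each proof, by truncating or by padding with empty subframes.

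### B. Threshold Representation

Given the positions, the numbers of subframes with the various neighbor sets $C\subseteq[n]$ are independent Poisson variables, with means $\nu(C)$ say. Define
$$T_f(S)=\sum_{C:\ C\cap S=\{f\}}\nu(C).$$
Let $\tau_f$ be a sum of $\kappa_f$ unit exponential variables, all independent. Thus $\mathbb E\tau_f=\mathbb E\kappa_f$, and $\tau_f=0$ when $\kappa_f=0$. The *threshold process* starts from $[n]$ and repeatedly removes a frame with $T_f(S)\ge\tau_f$. Its final set is also independent of the order of removals.

**Lemma 1.** *For any $\nu$ and $\kappa$, the final sets of the rate-matching process and the threshold process have the same distribution.*

*Proof.* Realize $\tau_f$ as the $\kappa_f$-th point of a unit-rate Poisson counting process $\Pi_f$, independently for each $f$. Then $T_f(S)\ge\tau_f$ exactly when $\Pi_f(T_f(S))\ge\kappa_f$. Let both processes always remove the eligible frame of smallest index.

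Fix a chain $[n]=S_0\supset S_1\supset\dots\supset S_r$ in which each step removes one frame. The variables $c_f(S_0)$, and $c_f(S_j)-c_f(S_{j-1})$ for $j\ge1$ and $f\in S_j$, count subframes over disjoint families of neighbor sets. They are therefore independent Poisson variables, with means $T_f(S_0)$ and $T_f(S_j)-T_f(S_{j-1})$.

It follows that the arrays $(c_f(S_j))$ and $(\Pi_f(T_f(S_j)))$ have the same law. The event that a process follows the chain and stops at $S_r$ is the same function of the respective array. Summing over chains proves the lemma. ∎

For the coupled subframes,
$$T_f(S)=e^{8\epsilon}\int_{x_f}^{\min(x_f+\ell,L)}e^{-\alpha N_f(S,s)}\,ds, \tag{5}$$
where $N_f(S,s)$ counts the frames $g\in S\setminus\{f\}$ with $x_g\in[s-\ell,s]$.

## IV. Optimality Analysis

### A. A Decoding Order

Fix a channel of load at most $W$. The following functions are used only in the analysis:
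$$G(t)=\frac1W\sum_f\mathbb P(\tau_f>t),\qquad \Gamma(t)=1-\int_t^\infty G(r)\,dr,$$
$$\phi(t)=\int_0^t\frac{dr}{\epsilon+\Gamma(r)},\qquad U(t)=\int_t^\infty G(r)\phi'(r)\,dr=\ln\frac{1+\epsilon}{\epsilon+\Gamma(t)}.$$
Since $\int_0^\infty G\le1$, the function $\Gamma$ is concave and nondecreasing, with values in $[0,1]$. The function $\phi$ is an increasing bijection of $[0,\infty)$.

Call $f$ *active* if $\tau_f>0$. The expected number of active frames is at most $W$. Inactive frames are removed first. Active frames are removed in increasing order of
$$z_f=x_f+\phi(\tau_f).$$
Let $M_f(s)$ count the active frames $g\ne f$ with $z_g\ge z_f$ and $x_g\le s$.

**Lemma 2.** *Except with probability $4W^2e^{-\epsilon^2/(2\alpha)}$, every active $f$ and every $s\in[0,\min(z_f,L)]$ satisfy*
$$\alpha M_f(s)\le U\big(\phi^{-1}(z_f-s)\big)+\epsilon. \tag{6}$$

*Proof.* Condition on $(x_f,\tau_f)$. Then $M_f(s)$ is a sum of independent indicators. Its mean $m(s)$ is continuous, nondecreasing, and at most $W$.

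Write $z_f-s=\phi(t)$. A frame $g$ is counted only if $z_f-\phi(\tau_g)\le x_g\le s$. Hence
$$m(s)\le\frac1L\sum_g\mathbb E\big(\phi(\tau_g)-\phi(t)\big)_+=\frac{W\,U(t)}L=\frac{U(t)}{(1+\epsilon)\alpha}.$$
With $y=\epsilon/\alpha$, it suffices to exclude $M_f(s)>(1+\epsilon)m(s)+y$ for all $s\in[0,L]$.

Suppose this inequality holds at some $s$, and put $k=\lceil(1+\epsilon)m(s)+y\rceil$. Let $s_k$ be the largest point of $[0,L]$ with $(1+\epsilon)m(s_k)+y\le k$. Then $s\le s_k$, so
$$M_f(s_k)\ge k\ge(1+\epsilon)m(s_k)+y.$$
For each $k$, this has probability at most $e^{-\epsilon^2/(2\alpha)}$ by (3). At most $4W$ values of $k$ can occur. Summing over $f$ with weights $\mathbb P(\tau_f>0)$ gives the result. ∎

Put $t_f=\phi^{-1}((z_f-L)_+)$. Then $0\le t_f\le\tau_f$, and $t_f=0$ when $z_f\le L$.

**Lemma 3.** *Let $f\in S$ be active, with $\phi(\tau_f)\le\ell$, and assume (6). Suppose that $N_f(S,s)\le M_f(s)+6\epsilon/\alpha$ for $x_f\le s\le\min(z_f,L)$. Then the coupled subframes contribute at least $\tau_f-t_f$ to $T_f(S)$.*

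*Proof.* Restrict (5) to $[x_f,\min(z_f,L)]$ and substitute $s=z_f-\phi(t)$. The contribution is at least
$$\int_{t_f}^{\tau_f}e^{8\epsilon}e^{-U(t)-7\epsilon}\phi'(t)\,dt=\frac{e^\epsilon}{1+\epsilon}(\tau_f-t_f)\ge\tau_f-t_f.\qquad∎$$

### B. Arbitrary Distributions

**Theorem 1** (Universal optimality). *For every $a>0$ there is a sequence of random codes with $K_S/n\to a$ whose FER tends to zero uniformly over all channels of load at most $an$. In particular, the rate-matching process is optimal in the sense of [1] for every distribution of finite mean.*

*Proof.* Fix $\epsilon$, and put $W=an$, $\alpha=W^{-1/2}$ and $R=\lceil\epsilon^{-3}\rceil$. Choose $t^*$ uniformly from $\{2^{R+1},2^{R+2},\dots,2^{2R}\}$, and use the coupled subframes with $\ell=t^*/\epsilon$. All $o(1)$ terms below are uniform over channels.

Since $G$ is nonincreasing, $\sum_i2^iG(2^i)\le2$. Hence $t^*G(t^*)\le\epsilon^2$, except with probability $2\epsilon^{-2}/R\le2\epsilon$. Fix such a $t^*$, and call $f$ *heavy* if $\tau_f>t^*$.

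The expected number of heavy frames in an interval of length $\ell$ is at most $WG(t^*)\ell/L\le\epsilon/\alpha$. Apply (3) to each interval $[j\ell,(j+1)\ell)$ that meets $[0,L]$. With probability $1-o(1)$, each of them contains at most $3\epsilon/\alpha$ heavy frames. Every window $[s-\ell,s]$ then contains at most $6\epsilon/\alpha$. Also, (6) holds with probability $1-o(1)$.

On these events, remove the inactive frames. Then remove, in increasing order of $z_f$, the frames with $0<\tau_f\le t^*$ and $z_f\le L$. At the turn of $f$, every other remaining frame $g$ is heavy or has $z_g\ge z_f$. Moreover, $\phi(\tau_f)\le\tau_f/\epsilon\le\ell$ and $t_f=0$. Lemma 3 shows that the removal is allowed.

A frame that is left over is heavy or has $x_f>L-\ell$. The expected fraction of such frames is at most $aG(t^*)+\ell/L\le a2^{-R}+o(1)$. By Lemma 1,
$$\mathrm{FER}\le2\epsilon+a2^{-R}+o(1).$$
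By (3) and (4), the number of subframes can be fixed at $(1+O(\epsilon)+o(1))an$, at a cost of $o(1)$ in FER. Letting $\epsilon$ decrease to zero sufficiently slowly with $n$ completes the proof. ∎

### C. Finite Length

**Theorem 2** (Achievable overhead). *There are absolute constants $C$ and $W_0$ with the following property. Let $W\ge W_0$, $B\ge1$, $0<\eta<1$ and $\Lambda=\ln(W/\eta)$, and suppose that $B\Lambda^4\le W$. For every $n$ there is a random code with*
$$K_S\le W+C(BW^2\Lambda)^{1/3},\qquad D\le500B\Lambda,$$
*whose block failure probability is at most $\eta$ on every channel of load at most $W$ that satisfies*
$$\sum_f\mathbb E\big[e^{\kappa_f/B}-1\big]\le2W/B. \tag{7}$$

Condition (7) is automatic if $\kappa_f\le B$ for all $f$, because $e^x-1\le2x$ on $[0,1]$.

*Proof.* **Construction.** Use the coupled subframes with
$$\epsilon=(B\Lambda/W)^{1/3},\qquad \alpha=\frac{\epsilon^2}{8\Lambda},\qquad \ell=14B\Lambda.$$
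Then $\epsilon\le1/\Lambda\le1/8$ for large $W_0$, and $B/\alpha=8\epsilon W$. Put $J=\lfloor\log_2(1/\epsilon)\rfloor$, and note that $J\le\Lambda$.

Add *terminal subframes* of levels $j=0,\dots,J$. Put $p_j=1-e^{-2^j\alpha}$, with $\ell_j=100B$ for $j<J$ and $\ell_J=100B\Lambda$. Level $j$ has a Poisson number of subframes with mean $\ell_j/p_j$. Each contains every frame independently with probability $p_j$.

Lemma 1 applies to the whole code, and level $j$ adds $\ell_je^{-2^j\alpha(|S|-1)}$ to $T_f(S)$.

**Tails.** We have $\mathbb Ee^{\tau_f/(2B)}=\mathbb E(1-\frac1{2B})^{-\kappa_f}\le\mathbb Ee^{\kappa_f/B}$. Thus (7) gives
$$\sum_f\mathbb E\big[e^{\tau_f/(2B)}-1\big]\le2W/B.$$
By Markov's inequality, all $\tau_f$ are at most $4B\Lambda$, except with probability $4We^{-2\Lambda}$. The inequality $(x-t)_+\le2Be^{-t/(2B)}(e^{x/(2B)}-1)$, valid for $x,t\ge0$, gives
$$1-\Gamma(t)\le4e^{-t/(2B)}. \tag{8}$$
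In particular $\Gamma(6B)\ge3/4$. By concavity, $\Gamma(t)\ge\min\{t/(8B),3/4\}$. Therefore
$$\phi(4B\Lambda)\le8B\ln\Big(1+\frac3{4\epsilon}\Big)+\frac{16}3B\Lambda\le\ell.$$

**Decoding.** Assume (6) and $\max_f\tau_f\le4B\Lambda$. Remove the inactive frames, and then all active frames in increasing order of $z_f$. At the turn of $f$, Lemma 3 supplies $\tau_f-t_f$. It remains to show that the terminal subframes supply $t_f$ when $t_f>0$.

In that case $z_f>L$ and $|S|-1\le M_f(L)$. By (6) at $s=L$, and since $2^j\epsilon\le1$, level $j$ supplies at least
$$e^{-1}\ell_j\,e^{-2^jU(t_f)}.$$
Note that $e^{-U}\ge\Gamma$. If $t_f\le6B$, level $0$ supplies at least $100Be^{-1}t_f/(8B)\ge t_f$.

Otherwise put $j^*=\lfloor t_f/(6B)\rfloor-1\ge0$. For $j\le\min(j^*,J)$, (8) gives
$$1-\Gamma(t_f)\le4e^{-3(j+1)}\le2^{-j-1}.$$
Hence $U(t_f)\le2^{-j}$, and level $j$ supplies at least $e^{-2}\ell_j$. If $j^*<J$, the total is at least $12B(j^*+1)\ge6B(j^*+2)>t_f$. If $j^*\ge J$, level $J$ alone supplies at least $12B\Lambda\ge t_f$. Thus every frame is removed.

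**Size and degree.** Since $p_j\ge2^{j-1}\alpha$ and $2^{-J}\le2\epsilon$, the expected number of terminal subframes is at most
$$\frac{200B}\alpha(2+2\epsilon\Lambda)\le\frac{800B}\alpha=O(\epsilon W).$$
By (4), and (3) with $y=\epsilon W$, the total is at most $W+O(\epsilon W)$, except with probability $e^{-\epsilon^2W/2}\le e^{-4\Lambda}$. Fix $K_S$ at this bound, noting that $\epsilon W=(BW^2\Lambda)^{1/3}$.

Given the positions, each frame degree is Poisson with mean at most $e\ell+\sum_j\ell_j\le240B\Lambda$. By (3), it exceeds $500B\Lambda$ with probability at most $e^{-4\Lambda}$. Delete all edges of any frame for which this happens. The outcome is unchanged unless such a frame is active, which has probability at most $We^{-4\Lambda}$.

By Lemmas 1 and 2, the block failure probability is at most
$$4W^2e^{-4\Lambda}+4We^{-2\Lambda}+(W+1)e^{-4\Lambda}\le\eta.\qquad∎$$

## V. A Matching Lower Bound

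### A. Statement

A pair $(X,X')$ of nonnegative integer random variables with finite variances is called *spreading* if $\mathbb E[X'\mid X]=X$ and there are integers $u<v$ with
$$\mathbb P(X=u)>0,\qquad \mathbb P(X=v,\ X'<u)>0.$$
Two examples will be used. Both have $(u,v)=(1,2)$.

*Example 1.* Take geometric distributions $(\delta,\mu)$ and $(\delta',\mu')$ with the same positive mean and $0<\mu<\mu'<1$. Put $\beta=(1-\mu')/(1-\mu)=\delta'/\delta$, and let $X$ have the first distribution. With probability $1-\beta$, set $X'=0$. Otherwise let $X'$ be a sum of $X$ independent geometric variables on $\{1,2,\dots\}$ with mean $1/\beta$. A geometric sum of geometric variables is geometric, so $X'$ has the second distribution.

*Example 2.* Let $X$ be uniform on $\{1,2\}$. If $X=1$, set $X'=1$. If $X=2$, set $X'=0$ with probability $1/3$ and $X'=3$ otherwise.

**Theorem 3** (Necessary overhead). *For every spreading pair of mean $a$ there are $c>0$ and $n_0$ with the following property. Let $n\ge n_0$, let $k\ge1$ be an integer, and let $0<\eta\le1/4$ satisfy $\Lambda:=\ln(n/\eta)\le n^{1/4}$. Consider the two i.i.d. channels whose requirements are distributed as $kX$ and $kX'$. If the block failure probabilities of a deterministic or random code on these channels sum to at most $\eta$, then*
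$$K_S\ge k\big(an+c\,n^{2/3}\Lambda^{1/3}\big).$$

The proof has two parts. Success on the second channel forces few frames to be waiting for increments at any time on the first. Reliability on the first channel lets the decoder delay a small fraction of the frames without stalling. Since waits are short, many delayed frames receive increments that they do not need.

**Preliminaries.** By averaging, fix a deterministic code. Divide $F$, $c_f$ and $K_S$ by $k$. The requirements are then $\kappa_f$ and $\kappa'_f$, where the pairs $(\kappa_f,\kappa'_f)$ are independent copies of $(X,X')$. Relations (1) and (2) still hold, and integrality of $c_f$ will not be used. Put
$$b=\lceil n^{2/3}\Lambda^{1/3}\rceil,\qquad I=\Big\lfloor\frac{n\,\mathbb P(X\in\{u,v\})}{2b}\Big\rfloor,\qquad A=\{f:\kappa_f\in\{u,v\}\},$$
$$h=\mathbb P\big(X=v\mid X\in\{u,v\}\big),\qquad \rho=\mathbb P(X'<u\mid X=v).$$
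Then $0<h<1$ and $\rho>0$. Since $b\le2n^{3/4}$, we have $I=\Omega(n^{1/4})$.

Suppose, for a contradiction, that $K_S\le an+\gamma b$. Here $0<\gamma\le\rho h/48$ is a small constant that depends only on the pair. All asymptotic estimates below are uniform in the code, $k$ and $\eta$.

Call the vector $\kappa$ *good* if the following conditions hold:

1. Decoding succeeds for $\kappa$.
2. Given $\kappa$, decoding succeeds for $\kappa'$ with probability at least $1/2$.
3. $\kappa([n])\ge an-\gamma b$ and $|A|\ge Ib$.
4. $\sum_f\operatorname{Var}(\kappa'_f\mid\kappa_f)\le\gamma^2b^2/8$.

By Markov's inequality, conditions 1 and 2 both hold except with probability $2\eta\le1/2$. Conditions 3 and 4 fail with probability $o(1)$, by Chebyshev's and Markov's inequalities and $b^2/n\to\infty$. Thus $\kappa$ is good with probability at least $1/2-o(1)$.

For good $\kappa$, the total waste is at most $2\gamma b$. So is $F(S)-\kappa(S)$ for every reachable $S$, by (1).

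### B. Few Frames Can Wait

A frame $f\in S$ is *waiting* if $\kappa_f=v$ and $c_f(S)\ge u$.

**Lemma 4.** *If $n$ is large and $\kappa$ is good, every set $S$ reachable for $\kappa$ contains at most $hb/8$ waiting frames.*

*Proof.* Fix $\kappa$ and $S$, and suppose that there are $w>hb/8\ge6\gamma b/\rho$ waiting frames. Let $Y$ consist of those with $\kappa'_f<u$. Given $\kappa$, the size of $Y$ is binomial with parameters $(w,\rho)$. By Chebyshev's inequality, each of the events
$$|Y|>3\gamma b,\qquad \kappa'(S)\ge\kappa(S)-\gamma b$$
has conditional probability at least $7/8$. By condition 2, some $\kappa'$ satisfies both and is decoded successfully.

The subframes counted by $c_f(S)$, for $f\in Y$, are distinct and have no neighbor in $S\setminus Y$. Also $c_f(S)-\kappa'_f\ge1$ for $f\in Y$. Applying (2) to $\kappa'$ gives
$$0\le F(S\setminus Y)-\kappa'(S\setminus Y)\le F(S)-\kappa'(S)-\sum_{f\in Y}\big(c_f(S)-\kappa'_f\big)\le3\gamma b-|Y|<0,$$
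a contradiction. ∎

### C. A Wasteful Schedule

Reveal $A$ and the requirements outside $A$. The schedule below is run only if $|A|\ge Ib$. The unrevealed requirements are independent, and each equals $v$ with probability $h$. Put
$$\theta=\sqrt{h(1-h)\Lambda/(8b)}.$$
Then $\theta\to0$ and $\theta b\to\infty$.

Independently *mark* each frame of requirement $u$ with probability $\theta/(1-h)$. The *apparent* requirement of a marked frame is $v$. For any other frame it is the true requirement. A frame of $A$ thus has apparent requirement $v$ with probability $h+\theta$. Given that it does, it is marked with probability $\theta/(h+\theta)$.

**Routine.** The routine keeps a recorded requirement for each frame outside $A$, namely the true one, and for each *opened* frame of $A$. It repeats two steps.

1. While some frame with a recorded requirement has $c_f(S)$ at least that value, remove the first such frame.
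2. Open the first unopened $f\in A$ with $c_f(S)\ge u$, and record a requirement for it. If there is no such frame, *stall*.

Recorded values will never be below the true ones, so every set visited is reachable for $\kappa$.

If the routine stalls while all recorded values are true, then $S=S_\infty$. The opened frames are then exactly the $f\in A$ with $f\notin S_\infty$ or $c_f(S_\infty)\ge u$. Their number $Q$ depends only on $\kappa$, and $Q=|A|$ if decoding succeeds.

**Epochs.** The schedule has at most $I$ epochs. Each begins with all recorded values true and proceeds as follows.

- Run the routine, recording apparent requirements, until $b$ new frames have been opened or it stalls. In the latter case the epoch is *interrupted*.
- Replace all recorded values by the true ones.
- If the epoch was interrupted, continue with true values until $b$ frames have been opened in this epoch. If the routine stalls before that, the schedule ends.

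Epoch $i\le I$ therefore starts exactly when $Q\ge(i-1)b$.

**Lemma 5.** *The expected number of interrupted epochs is $o(I)$.*

*Proof.* Condition on everything revealed before epoch $i$. The requirements and marks of unopened frames still have their original independent laws. Let $\mathcal E\subseteq\{u,v\}^b$ be the set of strings which, used as successive recorded values, make the routine stall before the $b$-th opening.

Let $q_i$ and $\tilde q_i$ be the probabilities of $\mathcal E$ when the letters independently equal $v$ with probability $h$ and $h+\theta$, respectively. Then $\tilde q_i$ is the conditional probability of interruption, and $q_i$ is the conditional probability that $Q<ib$. Set both to zero if the epoch does not start.

The events $\{(i-1)b\le Q<ib\}$ are disjoint, and $Q<Ib\le|A|$ implies failure. Hence
$$\sum_{i\le I}\mathbb Eq_i\le\eta.$$
The second moment of the likelihood ratio of the two string laws is $(1+\theta^2/(h(1-h)))^b\le e^{\Lambda/8}$. By Cauchy–Schwarz, $\tilde q_i\le e^{\Lambda/16}\sqrt{q_i}$. A second application gives
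$$\frac1I\sum_{i\le I}\mathbb E\tilde q_i\le e^{\Lambda/16}\sqrt{\eta/I}\le n^{1/16}I^{-1/2}=o(1).\qquad∎$$

### D. Proof of Theorem 3

In an uninterrupted epoch, let $V$ be the set of newly opened frames of apparent requirement $v$. Let $V^-\subseteq V$ consist of those removed before the recorded values are corrected. Call the epoch *typical* if:

- (a) $|V|\ge hb/2$;
- (b) at most $hb/8$ frames of $V$ are marked;
- (c) either $|V^-|<hb/4$, or at least $\theta b/16$ frames of $V^-$ are marked.

Given the past, the probability that an epoch is uninterrupted and not typical is $o(1)$. For (a) and (b), this is Chebyshev's inequality for $b$ independent trials with success probabilities $h+\theta$ and $\theta$.

For (c), condition also on the apparent values in the epoch. They determine $V^-$, and its members are then marked independently with probability $\theta/(h+\theta)\ge\theta/(2h)$. If $|V^-|\ge hb/4$, the expected number of marks is at least $\theta b/8$. So (c) fails with probability at most $32/(\theta b)=o(1)$.

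By Lemma 5 and Markov's inequality, with probability $1-o(1)$ at most $I/2$ epochs are interrupted or not typical. For large $n$, this occurs together with a good $\kappa$ with positive probability. Fix such an outcome. Since $Q=|A|\ge Ib$, all $I$ epochs take place.

Consider an uninterrupted typical epoch just before the correction. Every unmarked frame of $V\setminus V^-$ is waiting. Lemma 4 and (b) give $|V\setminus V^-|\le hb/4$, so $|V^-|\ge hb/4$ by (a). By (c), at least $\theta b/16$ marked frames have been removed. Each needed only $u$ increments but was removed with at least $v$, and so caused waste at least $1$.

The schedule can be continued to a complete decoding. Its total waste is at least
$$\frac{I\theta b}{32}=\Omega\big(n\sqrt{\Lambda/b}\big)\ge c_1b,$$
where $c_1>0$ depends only on the pair. The total waste is also at most $2\gamma b$. Choosing $\gamma<c_1/2$ gives a contradiction. Thus $K_S>an+\gamma b$ in the rescaled units, which proves the theorem. ∎

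## VI. Achievable Data-Rates

### A. The Optimal Overhead

With $N$-bit frames and $\Delta$-bit subframes, the effective frame-length of [1] is $N+\Delta K_S/N_F$.

**Corollary 1.** *Let $\mathcal P$ be a family of distributions with means at most $a$ and $\sup_{\mathcal P}\mathbb Ee^{\kappa/B_0}<\infty$ for some $B_0>0$. Suppose that $\mathcal P$ contains the two distributions of a spreading pair of mean $a$, for instance those of Example 1. Fix $0<\eta\le1/8$. The least effective frame-length of a random code with block failure probability at most $\eta$ on every i.i.d. channel from $\mathcal P$ is*
$$N+\Delta\left(a+\Theta\Big(\big(\ln N_F/N_F\big)^{1/3}\Big)\right).$$

*Proof.* For a large constant $B$, every distribution in $\mathcal P$ satisfies
$$B\,\mathbb E[e^{\kappa/B}-1]\le a+\frac{\mathbb E[\kappa^2e^{\kappa/B}]}{2B}\le2a.$$
Theorem 2 therefore applies with $W=aN_F$. The lower bound is Theorem 3 with $k=1$ and $2\eta$ in place of $\eta$. ∎

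**Corollary 2.** *Let $W$ be large, $N_F\ge W$, $3\le B\le\sqrt W$ and $e^{-W^{1/10}}\le\eta\le1/16$. Consider random codes that fail with probability at most $\eta$ on each vector with entries at most $B$ and sum at most $W$. The least possible number of subframes is*
$$W+\Theta\big(B^{1/3}W^{2/3}\ln^{1/3}(W/\eta)\big),$$
*with absolute implied constants.*

*Proof.* The upper bound is Theorem 2. For the lower bound, put $\Lambda=\ln(W/\eta)$, $k=\lfloor B/3\rfloor$ and $m=W/k$. Use Example 2, multiplied by $k$, on
$$n'=\big\lfloor\tfrac23\big(m-3\sqrt{m\Lambda}\big)\big\rfloor$$
frames, and give the other frames requirement zero.

By Hoeffding's inequality, on either channel the total requirement exceeds $W$ with probability at most $e^{-2\Lambda}\le\eta$. The two failure probabilities thus sum to at most $4\eta$. In the stated range, $\Lambda/3\le\ln(n'/(4\eta))\le(n')^{1/4}$. Theorem 3 gives
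$$K_S\ge W-3\sqrt{kW\Lambda}-2k+\Omega\big((kW^2\Lambda)^{1/3}\big).$$
The last term dominates the two subtracted terms, because $k\Lambda/W\to0$. ∎

### B. Fading Subframes

Assumption 3 of [1] is that $\kappa_f$ does not depend on the channel states of the subframes. It can be dropped when those states are i.i.d.

Let the frames have independent states. Let the subframes have i.i.d. states, independent of the frames and of the code. Suppose that decodability of a frame is determined by its own state and the multiset of states of its appended subframes, and is preserved when more are appended. Let $\kappa_f$, assumed finite, be the number of increments that unicast IR-HARQ would send for frame $f$ on this channel.

**Proposition 1.** *For every code, the set of unrecovered frames has the same distribution as in the rate-matching process with these independent requirements $\kappa_f$.*

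*Proof.* Use the removal rule of Lemma 1 and fix a chain $(S_j)$. Along it, each subframe is appended to at most one frame, at a step determined by the chain.

List the subframe states seen by each frame in order of arrival, breaking ties by index. These lists are independent i.i.d. sequences of fixed lengths, so they have the joint law of initial segments of the IR-HARQ sequences. Under this identification, $f$ is decodable at $S_j$ exactly when $\kappa_f\le c_f(S_j)$. The chain therefore has the same probability in both models. ∎

Theorems 1–3 thus apply to such channels. Asymptotically, broadcasting without feedback costs no more than IR-HARQ to the single receiver with the largest mean requirement.

### C. Rateless Transmission

For bounded requirements, the sender need not know even the load, and each receiver can stop near its own optimum.

**Proposition 2.** *Fix $B\ge1$ and $\epsilon,\eta>0$. There is $W_1$ such that, for every $n$, some random infinite sequence of subframes has the following property. For each vector $\kappa$ with entries at most $B$, the first $(1+\epsilon)\max\{\kappa([n]),W_1\}$ subframes recover all frames with probability at least $1-\eta$.*

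*Proof.* Fix a small $\gamma>0$ and put $V_j=W_1(1-\gamma+\gamma^2)^{-j}$. Send independent layers $0,1,2,\dots$ in order. Layer $0$ is the code of Theorem 2 for load $V_0$, on all frames. For $j\ge1$, select each frame independently with probability $\gamma$. Layer $j$ is the code for load $(\gamma+\gamma^2)V_j$ on the selected frames. Give layer $j$ failure probability $1/V_j$.

For large $W_1$, each layer has at most $1+\gamma$ times as many subframes as its design load. Since $V_j-V_{j-1}=(\gamma-\gamma^2)V_j$, layers $0,\dots,j$ have at most $(1+\gamma)^2V_j/(1-\gamma)$ subframes in total.

Start from the least $j$ with $V_j\ge\kappa([n])$ and decode the layers downward, giving recovered frames requirement zero. Suppose that the remaining requirement on reaching layer $i\ge1$ is $w\le V_i$. The remaining vector is independent of that layer. By Chebyshev's inequality, its selected part has sum within $\gamma^2V_i$ of $\gamma w$, except with probability $B/(\gamma^4V_i)$.

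The selected part then fits the layer. After it is decoded, the remaining requirement is at most $(1-\gamma)w+\gamma^2V_i\le V_{i-1}$. Layer $0$ finishes the decoding.

The failure probabilities sum to $O_{B,\gamma}(1/W_1)$, and $V_j\le\max\{\kappa([n]),W_1\}/(1-\gamma)$. Choose $\gamma$ small and then $W_1$ large. ∎

## VII. Conclusions

The rate-matching process of inter-frame decoding is optimal for every distribution of finite mean, and one random code attains the bound for all distributions with a given mean. Under exponential tails, the optimal overhead for recovering all frames is of order $N_F^{2/3}\ln^{1/3}N_F$ as soon as two geometric channels of that mean must be served.

The converse concerns block failure under the decoder of [1]. It does not determine the overhead for a single known distribution, or for requirements bounded by $2$. The constants in Theorem 2 are large, so the design of good codes for a few hundred frames remains open. Finally, as in [1], decodability is assumed not to depend on which increments of a frame are received.
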